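\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Nn}{\mathbf{N}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ngklt}{\operatorname{Ngklt}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}

\begin{document}

\title{A short proof of the base point free theorem for generalized pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Xie's semi-ampleness and base point free theorems for generalized lc pairs, in the nef and log big case. Kawamata--Viehweg vanishing and the trace map take the place of gluing theory, $\mathbb P^1$-links and the Ambro--Fujino theorems.
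\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb C$.

To run the MMP for a generalized lc (glc) pair $(X,\Delta,\Mm)$, one must know that the supporting divisor of a negative extremal ray is semi-ample. When $\Mm_X$ is $\mathbb R$-Cartier, Hacon and Liu \cite{HaL21} reduce this to the case of usual pairs. The general case is the main theorem of \cite{Xie22}, and the aim of this note is to give it a simpler proof.

\begin{thm}[$=$Theorem \ref{thm: main}; {\cite[Theorem 1.1]{Xie22}}]\label{thm: intro}
Let $(X,\Delta,\Mm)/U$ be a glc $\Qq$-pair. If a $\Qq$-Cartier $\Qq$-divisor $L$ is nef$/U$, and $L-(K_X+\Delta+\Mm_X)$ is nef and log big$/U$, then $L$ is semi-ample$/U$.
\end{thm}

The sharper statement for Cartier divisors follows with little extra work.

\begin{thm}[{\cite[Theorem 1.4]{Xie22}}]\label{thm: bpf}
Let $(X,\Delta,\Mm)/U$ be a glc $\Qq$-pair. If a Cartier divisor $L$ is nef$/U$, and $aL-(K_X+\Delta+\Mm_X)$ is nef and log big$/U$ for some $a>0$, then $\Oo_X(mL)$ is globally generated over $U$ for every $m\gg0$.
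\end{thm}

The contraction theorem is deduced from these two results in \cite[Section 4]{Xie22}. That deduction needs no change and we do not repeat it.

The proof in \cite{Xie22} glues the contractions defined by $L$ on the glc centers. It uses the $\mathbb P^1$-link theorem of \cite{FS23}, sources and springs, the glc stratification of \cite{LX22}, Koll\'ar's quotients by finite equivalence relations \cite{Kol13}, and Fujino's base point free theorem for non-lc pairs \cite{Fuj11}. The simplest earlier proof that we know, and the closest to ours, is due to Chen, Liu and Xie \cite{CLX23}. They prove vanishing theorems on unions of glc centers by adding one center at a time, and deduce the case of Theorem \ref{thm: bpf} where the difference is ample. They need no quotients, but they do need push-outs, Fujino's vanishing theorem, and the structure theory of glc centers from \cite{LX22}: unions of centers are seminormal, open strata are normal, and subadjunction respects centers. This structure theory again rests on $\mathbb P^1$-links.

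We keep the induction over centers from \cite{CLX23}, but use none of the results just listed. Apart from Kawamata--Viehweg vanishing and Shokurov's non-vanishing theorem, our proof of Theorem \ref{thm: intro} quotes only gdlt modifications with their adjunction, and Filipazzi's canonical bundle formula. Both earlier proofs use these too. What we need about the way glc centers meet is proved directly in Section \ref{sec: local}.

\vspace{.5em}

\noindent\textit{Sketch of the proof of Theorem \ref{thm: intro}:}
Let $C$ be a glc center, and $\partial C$ the locus where it meets the centers that do not contain it. The canonical bundle formula puts a glc structure on a finite cover $\pi:T\to C$. Vanishing extends sections from the non-gklt locus of $T$ to $T$, and the normalized trace brings them down to the normalization of $C$. The trace averages values, so it leaves unchanged the values that came from $X$. Hence sections extend from $\partial C$ to $C$, and step by step to $X$, once we know two set-theoretic facts: $\pi^{-1}(\partial C)$ is the non-gklt locus of $T$, and $C$ is unibranch outside $\partial C$. One step of the classical proof of the base point free theorem, carried out on a suitable $T$, then shows that the stable base locus of $L$ is empty.

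Both facts follow from Theorem \ref{thm: local}: the image of a minimal glc center on a birational model of $X$ lies in every glc center that it meets. If this failed, some function would vanish along one glc place $F$ but not along any stratum of another glc place $S$. With this function, vanishing lets us raise the multiplicity of a divisor along $F$ again and again, without changing its class or its restriction to $S$. This is impossible when $S$ and $F$ meet the same fiber.

\vspace{.5em}

The iteration just described is adapted from Kawakita's proof of inversion of adjunction \cite{Kaw07}. The use of a fixed ample twist comes from Hacon's version \cite{Hac14}; here it also absorbs the nef part. Deducing unibranchness by \'etale localization follows \cite[Section 4.4]{Kol13}, and building compatible sections by averaging goes back at least to \cite{Fuj00}. The statements of Theorem \ref{thm: local}, Corollary \ref{cor: local} and Proposition \ref{prop: extension} can be derived from \cite{FS23,LX22,CLX23}. Our contribution is the direct route to them.

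\section{Preliminaries}

Our terminology for usual pairs is that of \cite{KM98}. Points are closed unless we say otherwise, and closed subsets carry the reduced structure.

\subsection{Generalized pairs}

\begin{defn}
A \emph{generalized $\Qq$-pair} $(X,\Delta,\Mm)/U$ is given by a normal quasi-projective variety $X$, projective over $U$, a $\Qq$-divisor $\Delta\ge0$, and a b-divisor $\Mm$ that descends to a nef$/U$ $\Qq$-divisor on some resolution, with $K_X+\Delta+\Mm_X$ $\Qq$-Cartier. A \emph{model} is a projective birational morphism $p:W\to X$ with $W$ normal. We define $\Delta_W$ by
$$K_W+\Delta_W+\Mm_W=p^*(K_X+\Delta+\Mm_X).$$
Log resolutions are always chosen so that $\Mm$ descends to them. The pair is \emph{glc} (resp.\ \emph{gklt}) if, on a log resolution, all coefficients of $\Delta_W$ are $\le1$ (resp.\ $<1$).

Assume that the pair is glc. A \emph{glc place} is a prime divisor of coefficient $1$ in some $\Delta_W$. The \emph{glc centers} on a model $Y$ are the centers on $Y$ of the glc places, \emph{together with $Y$ itself}. The union of the glc centers on $X$ other than $X$ is denoted by $\Ngklt(X,\Delta,\Mm)$, or simply $\Ngklt(X)$. A divisor is \emph{log big}$/U$ if it is big$/U$ on the normalization of every glc center on $X$. For such a center $C$ we put
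$$\partial C:=\bigcup\,\{\,C\cap C'\mid C'\text{ is a glc center on $X$ and }C\not\subset C'\,\}.$$
\end{defn}

The proper glc centers are the images of the strata of $\Delta_W^{=1}$ on a log resolution. So there are finitely many of them, and after an \'etale base change $X'\to X$ the glc centers are the irreducible components of the preimages of the old ones.

We use the two classical theorems in the following form. The second is obtained from the projective case by passing to the geometric generic fiber.

\begin{thm}[{\cite[Theorems 1-2-3 and 2-1-1]{KMM87}}]\label{thm: classical}
Let $W$ be a smooth variety, projective over an affine variety $U$. Let $\Theta$ be a $\Qq$-divisor with snc support and $L$ a Cartier divisor such that $L-(K_W+\Theta)$ is nef and big$/U$.
\begin{enumerate}
\item (Vanishing) $H^1(W,L-\lf\Theta\rf)=0$.
\item (Non-vanishing) If $L$ is nef$/U$ and $\lf\Theta\rf\le0$, then $H^0(W,mL-\lf\Theta\rf)\neq0$ for $m\gg0$.
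\end{enumerate}
\end{thm}

\subsection{Crepant log structures}

\begin{thm}\label{thm: quoted}
Let $(X,\Delta,\Mm)/U$ be a glc $\Qq$-pair.
\begin{enumerate}
\item (Gdlt modification and adjunction; \cite[Section 4]{BZ16}, \cite[Propositions 2.10 and 3.10]{HL22}) There is a model $f:Y\to X$ on which every glc center $Z$ is normal and carries a glc $\Qq$-pair $(Z,\Delta_Z,\Mm^Z)/U$ with
$$K_Z+\Delta_Z+\Mm^Z_Z\sim_\Qq f^*(K_X+\Delta+\Mm_X)|_Z,$$
whose glc centers are the glc centers on $Y$ contained in $Z$.
\item (Canonical bundle formula; \cite[Theorem 1.4]{Fil20}, \cite[Theorem 2.20]{FS23}) Let $g:X\to T$ be a contraction of varieties projective over $U$, with $K_X+\Delta+\Mm_X\sim_\Qq g^*D$. Then there is a glc $\Qq$-pair $(T,B,\Nn)/U$ with $K_T+B+\Nn_T\sim_\Qq D$. The log discrepancy of a prime divisor $P$ over $T$ is the glc threshold, over the generic point of $P$, of the pullback of $P$ to a sufficiently high model of $X$.
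\end{enumerate}
\end{thm}

We need (2) only when the generic fiber is gklt. A point is regarded as a gklt pair.

\begin{cons}\label{cons}
Let $C$ be a glc center on $X$, with normalization $\nu:C^\nu\to C$. Take $f:Y\to X$ as in Theorem \ref{thm: quoted}(1), and let $Z$ be minimal among the glc centers on $Y$ with $f(Z)=C$. Let
$$Z\xrightarrow{\ g\ }T\xrightarrow{\ \pi\ }C$$
be the Stein factorization. Since $T$ is normal, $\pi$ factors through $\nu$. Theorem \ref{thm: quoted}(2), applied to $g$, gives a glc $\Qq$-pair $(T,B,\Nn)/U$ with
\begin{equation}\label{eq: T}
K_T+B+\Nn_T\sim_\Qq\pi^*(K_X+\Delta+\Mm_X),\qquad \Ngklt(T)=g(\Ngklt(Z)).
\end{equation}
To see the second equality, note that the threshold of $P$ is $0$ exactly when a glc place of $Z$ dominates $P$. Moreover, no glc place of $Z$ dominates $T$, by the minimality of $Z$, so each of them dominates some prime divisor over $T$.
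\end{cons}

\subsection{Traces and weak sections}

\begin{lem}\label{lem: trace}
Let $q:V'\to V$ be a finite surjective morphism of normal varieties, $\tau:=\frac1{\deg q}\operatorname{Tr}$, and $v\in V$. There are weights $w_t>0$, for $t\in q^{-1}(v)$, with sum $1$, such that
$$\tau(s)(v)=\sum_t w_t\,s(t)$$
for every Cartier divisor $L$ on $V$ and every $s\in H^0(V',q^*L)$.
\end{lem}

\begin{proof}
On the normalization of $V$ in a Galois closure, $\tau(s)$ is the average of the translates of $s$ under the Galois group. This group is transitive on the fiber over $v$.
\end{proof}

\begin{defn}
Let $L$ be a line bundle on a reduced scheme $V$ of finite type. A \emph{weak section} of $L$ assigns to each point $v\in V$ a vector in the fiber of $L$ at $v$, in such a way that its pullback to the normalization $V^\nu$ is a regular section.
\end{defn}

These are the sections on the seminormalization, but the pointwise description is all we use. The condition can be checked on each irreducible component, and on a normal variety weak sections are regular.

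\begin{lem}\label{lem: weak}
The pullback of a weak section is a weak section. On a reduced snc divisor every weak section is regular.
\end{lem}

\begin{proof}
Let $s$ be a weak section on $V$. It is enough to pull back along $V_1\to V$ with $V_1$ a normal variety. Let $V_2$ be the normalization of a component of $V_1\times_VV^\nu$ that dominates $V_1$. The pullback of $s$ to $V_2$ is regular, and by Lemma \ref{lem: trace} its image under $\tau$ is the pullback of $s$ to $V_1$.

A weak section on an snc divisor is regular on each component. These sections glue one at a time, because a component meets any union of other components in a reduced scheme.
\end{proof}

\section{Minimal glc centers}\label{sec: local}

This section is local on $X$ and involves no bigness assumption. We begin with an elementary inequality of the type studied by Izumi \cite{Izu85}.

\begin{lem}\label{lem: izumi}
Let $H$ be a divisor on a smooth variety $W$, and let $y,y'$ be points of a connected projective subset of $W$. There is a constant $c$ such that $\mult_{y'}G\le c\,(1+\mult_yG)$ for every effective divisor $G\sim H$.
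\end{lem}

\begin{proof}
Joining the points by a chain of curves, we may assume that both lie in the image of a morphism $\gamma:R\to W$ from a smooth projective curve. Fix an embedding $\gamma^*\Omega_W\subset\mathcal A^{\oplus r}$ with $\mathcal A$ an ample line bundle. Let $k\le\mult_yG$ be the least multiplicity of $G$ at a point of $\gamma(R)$. The Taylor terms of order $k$ of the equation of $G$ form a nonzero section of $\gamma^*(\operatorname{Sym}^k\Omega_W\otimes\Oo_W(H))$, which vanishes to order at least $\mult_{y'}G-k$ at a point over $y'$. This bundle embeds in a direct sum of copies of $\mathcal A^{k}\otimes\gamma^*\Oo_W(H)$. Hence $\mult_{y'}G-k\le k\deg\mathcal A+\deg\gamma^*H$.
\end{proof}

\begin{thm}\label{thm: local}
Let $(X,\Delta,\Mm)/U$ be a glc $\Qq$-pair, $f:Y\to X$ a model, and $Z$ a glc center on $Y$ that contains no other glc center. Then $f(Z)$ is contained in every glc center $C$ on $X$ that it meets.
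\end{thm}

\begin{proof}
Suppose that $x\in f(Z)\cap C$ and $f(Z)\not\subset C$. Then $C\ne X$, and so $Z\neq Y$. We may assume that $X=U$ is affine. Take a log resolution $p:W\to X$ that factors through $Y$ and contains a glc place $S$ with center $Z$ on $Y$ and a glc place $F$ with center $C$ on $X$. Choose a regular function $u$ on $X$ that vanishes on $C$ but not identically on $f(Z)$. For a small rational $\delta>0$ put
$$\Gamma:=\Delta_W-S+\delta\divi(p^*u).$$
Then $S\not\subset\Supp\Gamma$, and
$$K_W+S+\Gamma+\Mm_W\equiv_X0,\qquad p_*\Gamma\ge0,\qquad \mult_F\Gamma\ge1+\delta.$$
By the minimality of $Z$, every stratum of $\Delta_W^{=1}$ contained in $S$ maps onto $Z$, so $p^*u$ does not vanish identically on it. Therefore $(S,\Gamma|_S)$ is sub-lc when $\delta$ is small. Fix a general very ample divisor $H$ on $W$ such that $\Gamma+H$ is ample. By Bertini's theorem, $(S,(\Gamma+H)|_S)$ is still sub-lc.

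Let $\mathcal G$ be the set of divisors $G=H+\divi(\varphi)$ such that $p_*G\ge0$, where $\varphi$ is a rational function that is regular at the generic point of $S$ and satisfies $\varphi|_S=1$. Thus $H\in\mathcal G$, and each $G\in\mathcal G$ has $S\not\subset\Supp G$ and $G|_S=H|_S$. The next two steps contradict each other.

\medskip
\noindent\textbf{Step 1.} \emph{The integers $\mult_FG$, for $G\in\mathcal G$, are bounded above.}

The functions $\varphi$ lie in $H^0(X,\Oo_X(p_*H))$, which is a finitely generated $\Oo(X)$-module. So there is one divisor $E\ge0$ on $W$ with $G+E\ge0$ for all $G\in\mathcal G$, and we may omit $S$ from $E$. Pick $y\in S$ and $y'\in F$ in the connected fiber $p^{-1}(x)$. Then
$$\mult_y(G+E)\le\mult_y\big((G+E)|_S\big)=\mult_y\big((H+E)|_S\big),$$
and the right side does not depend on $G$. Lemma \ref{lem: izumi} now bounds $\mult_{y'}(G+E)$, which is at least $\mult_FG$.

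\medskip
\noindent\textbf{Step 2.} \emph{For each $G\in\mathcal G$ there is $G^+\in\mathcal G$ with $\mult_FG^+\ge\mult_FG+1$.}

Put $\Theta:=(1-\epsilon)(\Gamma+G)$, where $\epsilon\in(0,1)$ is rational and so small that $\mult_F\Theta\ge\mult_FG+1$. This is possible because $\mult_F\Gamma>1$. Since $\Theta|_S=(1-\epsilon)(\Gamma+H)|_S$ and $S$ is smooth, $(S,\Theta|_S)$ is sub-klt. Furthermore,
$$H-(K_W+S+\Theta)\equiv_X\Mm_W+\epsilon(\Gamma+H)$$
is ample over $X$. Take a log resolution $\mu:W'\to W$ of $(W,S+\Theta)$, let $S'$ be the strict transform of $S$, and write
$$K_{W'}+S'+\Theta'=\mu^*(K_W+S+\Theta),\qquad Q:=\mu^*H-\lf\Theta'\rf.$$
Theorem \ref{thm: classical}(1) gives $H^1(W',Q-S')=0$, so $H^0(W',Q)\to H^0(S',Q|_{S'})$ is surjective. As $(S,\Theta|_S)$ is sub-klt, $\lf\Theta'\rf|_{S'}\le0$, and so $Q|_{S'}\ge0$. Hence the constant function $1$ on $S'$ lifts to a rational function $\varphi^+$ with $Q+\divi(\varphi^+)\ge0$. Pushing forward to $W$, we get
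$$G^+:=H+\divi(\varphi^+)\ge\lf\Theta\rf.$$
Since $p_*\Theta\ge0$, we have $G^+\in\mathcal G$. By the choice of $\epsilon$, $\mult_FG^+\ge\mult_FG+1$.
\end{proof}

\begin{cor}\label{cor: local}
In Construction \ref{cons}:
\begin{enumerate}
\item $\partial C$ is the union of the glc centers properly contained in $C$, and $\pi^{-1}(\partial C)=\Ngklt(T)$;
\item $\nu:C^\nu\to C$ is bijective over $C\setminus\partial C$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $t\in T\setminus\Ngklt(T)$ and $x:=\pi(t)$. We claim that $x\notin\partial C$ and that $\nu^{-1}(x)$ is one point.

A finite algebra over a henselian local ring is a product of local rings. So there is a connected affine \'etale neighborhood $(X',x')\to(X,x)$ such that each connected component of $T\times_XX'$ and of $C^\nu\times_XX'$ has at most one point over $x'$. Let $T_1$ be the component of $T\times_XX'$ through $(t,x')$, and $Z_1$ its preimage in $Z\times_XX'$. Being connected and normal, $Z_1$ is a glc center on $Y\times_XX'$. Its fiber over $x'$ is $g^{-1}(t)$, which misses $\Ngklt(Z)$ by \eqref{eq: T}. After shrinking $X'$, therefore, $Z_1$ contains no other glc center.

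The image $C_1\ni x'$ of $Z_1$ is an irreducible component of $C\times_XX'$. By Theorem \ref{thm: local}, it lies in every glc center on $X'$ through $x'$. It follows that every glc center on $X$ through $x$ contains $C$, that is, $x\notin\partial C$. It also follows that $C_1$ is the only component of $C\times_XX'$ through $x'$. Normalization commutes with \'etale base change, so by the choice of $X'$ these components correspond bijectively to the points of $\nu^{-1}(x)$. This proves the claim.

The claim gives $\pi^{-1}(\partial C)\subset\Ngklt(T)$. Conversely, by the minimality of $Z$, the set $\pi(\Ngklt(T))=f(\Ngklt(Z))$ is a union of glc centers properly contained in $C$, and every such center lies in $\partial C$. As $\pi$ is surjective, (1) follows. Now (2) follows from (1) and the claim.
\end{proof}

\section{Extending sections from glc centers}

Theorems \ref{thm: intro} and \ref{thm: bpf} are local on $U$, so in this section $U$ is affine and all positivity is over $U$. The first lemma is the classical argument of Kawamata and Shokurov (cf.\ \cite[Section 3.2]{KM98}).

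\begin{lem}\label{lem: lifting}
Let $(T,B,\Nn)/U$ be a glc $\Qq$-pair and $L$ a Cartier divisor such that $A:=L-(K_T+B+\Nn_T)$ is nef and big.
\begin{enumerate}
\item Every weak section of $L$ on $\Ngklt(T)$ extends to a section on $T$.
\item Assume that $L$ is nef. Let $\Sigma\neq\emptyset$ be the common zero set of finitely many sections of $L$, and assume that $\Sigma\cap\Ngklt(T)=\emptyset$. Then some positive multiple of $L$ has a section that vanishes on $\Ngklt(T)$ but not identically on $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h:W\to T$ be a log resolution. Write $\lf B_W\rf=S-E$ with $S=B_W^{=1}$. Then $h(S)=\Ngklt(T)$, and $E\ge0$ is exceptional and shares no component with $S$. For $0\le E'\le E$, multiplication by the canonical section of $E'$ identifies $H^0(T,mL)$ with $H^0(W,mh^*L+E')$. The divisor $h^*L-(K_W+B_W)=h^*A+\Nn_W$ is nef and big.

(1) Let $s$ be the weak section and $e$ the canonical section of $E$. By Lemma \ref{lem: weak}, $h^*s$ is regular on $S$. Since $H^1(W,h^*L+E-S)=0$, the section $e\cdot h^*s$ on $S$ lifts to a section $e\cdot h^*\tilde s$ with $\tilde s\in H^0(T,L)$. Then $h^*\tilde s=h^*s$ on a dense subset of $S$, hence on $S$. So $\tilde s$ extends $s$.

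(2) By Kodaira's lemma, we may choose $W$ and a divisor $G\ge0$ such that, for small rational $\epsilon>0$, the divisor $\Theta_0:=B_W+\epsilon G$ has snc support, $\lf\Theta_0\rf=S-E$, and $h^*L-(K_W+\Theta_0)$ is ample. If $\Sigma=T$, then $S=0$ and Theorem \ref{thm: classical}(2) gives the section.

Otherwise we may also arrange that the given sections generate $\Oo_W(h^*L-R)$, where $R\ge0$, $\Supp R=h^{-1}(\Sigma)$, and $\Supp R\cup\Supp\Theta_0$ is snc. Note that $R\ne0$ is disjoint from $S$. Let $c>0$ be the least number such that some component $F$ of $R$ has coefficient $1$ in $\Theta_0+cR$. For an integer $m_0\ge c+1$, the divisor
$$m_0h^*L-(K_W+\Theta_0+cR)=(m_0-1-c)h^*L+c(h^*L-R)+\big(h^*L-K_W-\Theta_0\big)$$
is ample. If other components of $R$ have coefficient $1$, lower their coefficients slightly. We obtain $\Theta$ such that $mh^*L-(K_W+\Theta)$ is ample for all $m\ge m_0$, and
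$$\lf\Theta\rf=F+S-E',\qquad 0\le E'\le E,\qquad F\not\subset\Supp E'.$$
Since $F\cap S=\emptyset$, Theorem \ref{thm: classical}(2) applied to $(F,(\Theta-F)|_F)$ gives a nonzero section of $(mh^*L+E'-S)|_F$ for some $m\ge m_0$. By Theorem \ref{thm: classical}(1) it lifts to a section of $mh^*L+E'-S$. The corresponding section of $mL$ vanishes on $h(S)$ but not identically on $h(F)\subset\Sigma$.
\end{proof}

\begin{prop}\label{prop: extension}
Let $(X,\Delta,\Mm)/U$ be a glc $\Qq$-pair and $L$ a Cartier divisor such that $L-(K_X+\Delta+\Mm_X)$ is nef and log big. Then every weak section $s$ of $L$ on a union $V$ of glc centers extends to a section on $X$.
\end{prop}

\begin{proof}
If $V=X$, then $s$ is regular because $X$ is normal. Otherwise let $C$ be minimal among the glc centers not contained in $V$. There are finitely many centers, so it suffices to extend $s$ to a weak section on $V\cup C$. We have $C\cap V\subset\partial C$ by definition, and equality holds by Corollary \ref{cor: local}(1) and the minimality of $C$.

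Apply Construction \ref{cons} to $C$. By \eqref{eq: T} and log bigness, $\pi^*L-(K_T+B+\Nn_T)$ is nef and big. By Lemma \ref{lem: lifting}(1), the weak section $\pi^*s$ on $\pi^{-1}(\partial C)=\Ngklt(T)$ extends to some $\tilde s\in H^0(T,\pi^*L)$. Let $\tau$ be the normalized trace of $T\to C^\nu$. By Lemma \ref{lem: trace},
$$\tau(\tilde s)(v)=s(\nu(v))\qquad\text{for every }v\in\nu^{-1}(\partial C).$$
Over the rest of $C$, the map $\nu$ is bijective by Corollary \ref{cor: local}(2). So $\tau(\tilde s)$ defines a weak section on $C$, which agrees with $s$ on $C\cap V$.
\end{proof}

\begin{thm}\label{thm: main}
Let $(X,\Delta,\Mm)/U$ be a glc $\Qq$-pair. If a $\Qq$-Cartier $\Qq$-divisor $L$ is nef$/U$, and $L-(K_X+\Delta+\Mm_X)$ is nef and log big$/U$, then $L$ is semi-ample$/U$.
\end{thm}

\begin{proof}
Since $L$ is nef, the hypotheses hold for its positive integer multiples. We may thus assume that $L$ is Cartier and that its base locus $\Sigma$ equals its stable base locus. Suppose that $\Sigma\neq\emptyset$. Let $C$ be minimal among the glc centers that meet $\Sigma$ (possibly $C=X$), and apply Construction \ref{cons}.

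By Corollary \ref{cor: local}(1), the nonempty set $\pi^{-1}(\Sigma)$ is disjoint from $\pi^{-1}(\partial C)=\Ngklt(T)$. Lemma \ref{lem: lifting}(2) gives a section $s\in H^0(T,m\pi^*L)$, with $m>0$, that vanishes on $\pi^{-1}(\partial C)$ but not at some point over $\Sigma$. Let $v\in C^\nu$ be the image of this point, and trivialize $L$ at $\nu(v)$. Let $\lambda_1,\dots,\lambda_r$ be the distinct nonzero values of $s$ over $v$. By Lemma \ref{lem: trace} there are $c_i>0$ such that
$$\tau(s^j)(v)=c_1\lambda_1^j+\dots+c_r\lambda_r^j\qquad\text{for all }j\ge1.$$
By the Vandermonde determinant, this is nonzero for some $j\le r$. The section $\tau(s^j)$ vanishes on $\nu^{-1}(\partial C)$, so by Corollary \ref{cor: local}(2) it defines a weak section of $jmL$ on $C$. Proposition \ref{prop: extension} extends it to a section on $X$ that does not vanish at $\nu(v)\in\Sigma$. This is a contradiction.
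\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bpf}]
Increasing $a$, we may assume that it is an integer. By Theorem \ref{thm: main} there is a contraction $\phi:X\to X_1$ over $U$ such that some multiple $kL$ is the pullback of an ample divisor. It suffices to show that $L$ is trivial near each fiber $\Phi$ of $\phi$, since then $L$ itself is the pullback of an ample line bundle. Let $C$ be minimal among the glc centers that meet $\Phi$. Replacing $U$ by a small affine neighborhood of $\phi(\Phi)$ in $X_1$, we may assume that $kL\sim0$ and $\partial C=\emptyset$. By Corollary \ref{cor: local}, $(T,B,\Nn)$ is gklt and $\nu$ is bijective.

Here we quote one more result, \cite[Theorem 1.2]{HL21}: if the log canonical divisor of a gklt $\Qq$-pair is $\Qq$-linearly equivalent to the pullback of $D$ by a finite surjective morphism of normal varieties projective over $U$, then $D$ is $\Qq$-linearly equivalent to the log canonical divisor of a gklt $\Qq$-pair. Applied to $T\to C^\nu$, it gives a gklt pair $(C^\nu,B',\Nn')/U$ such that $A:=a\nu^*L-(K_{C^\nu}+B'+\Nn'_{C^\nu})$ is nef and big. On a log resolution $h:W\to C^\nu$, write $\Nn'_W+\frac12h^*A\sim_\Qq\epsilon G+H$, with $G\ge0$ fixed, $\epsilon$ small, and $H$ a general effective ample $\Qq$-divisor. Then $\Theta:=h_*(B'_W+\epsilon G+H)$ is a klt boundary and $a\nu^*L-(K_{C^\nu}+\Theta)\sim_\Qq\frac12A$. By the klt base point free theorem \cite[Theorem 3.24]{KM98}, $m\nu^*L$ is globally generated for all $m\gg0$.

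As $\nu$ is bijective, sections of $m\nu^*L$ are weak sections on $C$, and they extend to $X$ by Proposition \ref{prop: extension}. So for all $m\gg0$ some section of $mL$ is nonzero at a point of $\Phi$. Its $k$-th power is a regular function, constant on $\Phi$, so the section has no zero on $\Phi$. Thus $mL$ and $(m+1)L$ are trivial near $\Phi$, and so is $L$.
\end{proof}

\end{document}
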